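# On the pointwise positivity of Schur classes of an ample vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an ample vector bundle on a smooth projective variety. We show that every Schur class of $E$, in any degree $k$, has a smooth representative which is strictly positive along any prescribed nonsingular foliation of dimension $k$. This follows from an extension of the Fulton–Lazarsfeld inequalities to $dd^c$-closed currents on laminations. In the opposite direction, we show that over quasi-projective varieties the Segre classes are the only Schur classes which always have a representative positive on all complex $k$-planes.

## 1. Introduction

### 1.1. Positive vector bundles

Let $X$ be a smooth complex quasi-projective variety of dimension $n$, and let $E$ be a vector bundle of rank $r$ on $X$. We write $\pi:\mathbb P(E)\to X$ for the bundle of rank one quotients, and call $E$ *ample* if $\mathcal O_E(1)$ is ample. A partition $\lambda$ of $k\ge1$ with parts at most $r$ defines the Schur class
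$$s_\lambda(E)=\det\big[c_{\lambda_i-i+j}(E)\big].$$
The partition $(k)$ gives $c_k(E)$, and $(1,\dots,1)$ gives the Segre class. A real $2k$-form is *positive* if it is non-negative on every complex $k$-plane in $T_X$. This is often called weak positivity.

For $X$ projective and $E$ ample, Fulton and Lazarsfeld [FL], extending Bloch–Gieseker [BG], proved that $s_\lambda(E)$ has positive degree on every $k$-dimensional subvariety. They also proved that the non-zero non-negative combinations of Schur polynomials are the only polynomials with this property. See [DPS] for Kähler manifolds, and [RT1, RT2, LS, LZ] for Hodge–Riemann refinements.

### 1.2. The conjectures of Griffiths and Xiao

Griffiths [Gr] sought a pointwise explanation of numerical positivity. An ample bundle was expected to carry a Griffiths-positive metric, and such a metric was expected to have positive Schur forms. The second statement holds for $c_2$ [Gr], for Segre forms [Gu], for $c_3$ [W], and under Nakano positivity [Fi]. In general both statements are false, by Du–Xie [DX] and Du [Du] respectively.

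Xiao [X] proposed an intermediate statement which involves no metric on $E$.

**Conjecture** (Xiao). *If $X$ is projective and $E$ is ample, then $s_\lambda(E)$ has a smooth positive representative.*

He proved it for $k=n-1$, using the duality between pseudo-effective divisors and movable curves. We study pointwise positivity in all degrees.

### 1.3. The main results

**Theorem A.** *Let $E$ be an ample vector bundle on a smooth projective variety $X$, and let $|\lambda|=k$. Let $\mathcal F$ be a $C^\infty$ foliation of an open subset of $X$ by $k$-dimensional complex submanifolds, and let $K$ be a compact union of leaves. Then $s_\lambda(E)$ is represented by a smooth closed $(k,k)$-form on $X$ which is strictly positive on $T_x\mathcal F$ for every $x\in K$.*

For $k=n$ this is the Fulton–Lazarsfeld inequality on $X$. By [FL], the polynomials which always satisfy the conclusion are therefore exactly the non-zero non-negative combinations of Schur polynomials. In general the leaves may be non-compact, and $\mathcal F$ need not have an invariant transverse measure.

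The proof applies to any immersed lamination. Taking the lamination of all germs of bounded geometry, we find that a Schur form becomes positive after adding $dd^c$ of a local expression of finite order.

**Corollary A.** *Let $X,E,\lambda$ be as in Theorem A. Fix a Kähler form $\omega$, any Hermitian metric $h$ on $E$, and a number $\kappa>0$. There exist an integer $N$, a number $\delta>0$, and a smooth map $\beta$ assigning to each $N$-jet of a $k$-dimensional complex submanifold a real $(k-1,k-1)$-covector on its tangent space, such that*
$$s_\lambda(E,h)|_V+dd^c\big(\beta(j^NV)\big)\ \ge\ \delta\,\omega^k|_V$$
*for every complete immersed $k$-dimensional complex submanifold $V$ whose second fundamental form is bounded by $\kappa$.*

Our second theorem concerns positivity on all $k$-planes at once. We identify a polynomial in $c_1,\dots,c_r$ with an invariant polynomial $P(A)$ on Hermitian $r\times r$ matrices.

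**Theorem B.** *Let $P$ be homogeneous of weighted degree $k$. Suppose that for every ample bundle $E$ of rank $r$ on a smooth quasi-projective variety, the de Rham class $P(E)$ contains a positive form. Then $P(A)$ is a finite sum of products*
$$\langle Av_1,v_1\rangle\cdots\langle Av_k,v_k\rangle,\qquad v_i\in\mathbb C^r.$$
*A Schur polynomial $s_\lambda$ satisfies the hypothesis if and only if $\lambda=(1,\dots,1)$.*

**Example 1.1.** The proof shows that $c_2+\gamma c_1^2$ fails the hypothesis whenever $\gamma<(r-1)/2$. In contrast, the form $c_2(E,h)$ is positive for every Griffiths-positive metric.

**Remark 1.2.** These results do not decide Xiao's conjecture as stated. The representative in Theorem A depends on $\mathcal F$, and the varieties constructed for Theorem B are not compact. Theorem B does show that, outside the Segre case, no construction of positive representatives can work on all quasi-projective varieties.

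The proof of Theorem A follows the continuity argument of [BG], together with a duality in the manner of Sullivan [Su]. The dual objects are only $dd^c$-closed, so the leafwise Laplacian is not symmetric and the usual proof of the hard Lefschetz theorem does not apply. The main new ingredient is Proposition 3.1, which replaces that theorem. Section 2 collects the preliminaries, and Section 3 contains the proofs.

## 2. Preliminaries

Until Section 3.3, $X$ is projective. We put $dd^c=2i\partial\bar\partial$.

### 2.1. Twisted bundles and Schur classes

For $\delta\in N^1(X)_{\mathbb R}$, the twisted bundle $E\langle\delta\rangle$ has the Chern roots of $E$ shifted by $\delta$. It is ample, or nef, when $c_1(\mathcal O_E(1))+\pi^*\delta$ is. Nefness is preserved by pullbacks, quotients, and direct sums with a common twist [La, §6.2]. As in [RT1], define $s_\lambda^{(1)}$ by
$$s_\lambda(E\langle\delta\rangle)=s_\lambda(E)+s_\lambda^{(1)}(E)\,\delta+O(\delta^2).$$

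Let $p:Y\to X$ be the complete flag bundle, with universal quotients $p^*E=Q_r\to\cdots\to Q_1$. Let $\mu$ be the conjugate partition of $\lambda$. Put $m_i=\mu_i-\mu_{i+1}+1$ for $i<r$, and $m_r=\mu_r$. The classical push-forward formula states that $p_*\big(\prod x_i^{\mu_i+r-i}\big)=s_\lambda(E)$, where $x_1,\dots,x_i$ are the Chern roots of $Q_i$. Equivalently, and allowing a twist,
$$s_\lambda(E\langle\delta\rangle)=p_*\,c_{\rm top}\Big(\big(\textstyle\bigoplus_i Q_i^{\oplus m_i}\big)\langle p^*\delta\rangle\Big).\tag{2.1}$$
The bundle on the right has rank $|\lambda|+\dim Y-\dim X$.

### 2.2. Laminations and harmonic currents

An *immersed lamination* of dimension $k$ consists of the following data:

- a compact metrizable space $\mathcal L$ with charts $D\times\Sigma$, where $D\subset\mathbb C^k$ is a ball, whose transition maps have the form $(z,y)\mapsto(z'(z,y),y'(y))$ and are holomorphic in $z$;
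- a continuous map $\mathcal L\to X$ which is a holomorphic immersion on each plaque $D\times\{y\}$.

Forms on $\mathcal L$ are taken along the leaves. A form is *smooth* if all its leafwise derivatives are continuous on $\mathcal L$. We omit pullbacks from the notation.

A *harmonic current* is a non-zero positive linear functional $T$ on smooth $(k,k)$-forms which vanishes on $dd^c$-exact forms (compare [Ga, BS]). By the $dd^c$-lemma on $X$, the number $T(\alpha)$ is defined for each class $\alpha\in H^{k,k}(X,\mathbb R)$. The harmonic currents of mass one form a weakly compact convex set, whose extreme points we call *extremal*.

Disintegrate the measure $T$ in a chart, and test it on $dd^c(\psi(y)\beta(z))$. Weyl's lemma gives
$$T(\phi)=\int_\Sigma\Big(\int_{D}h_y\,\phi\Big)\,d\nu(y),$$
with $h_y$ positive and pluriharmonic. Normalize $h_y(0)=1$ and shrink $D$. By Harnack's inequality, $h_y$, $1/h_y$ and $dh_y$ are then uniformly bounded. The bounded measurable $1$-form $\tau=d\log h_y$ is independent of the chart, since it is characterized by
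$$T(d\alpha)=-T(\tau\wedge\alpha).\tag{2.2}$$

A Kähler form $\omega$ defines the norm $\|u\|^2=T(|u|_\omega^2\,\omega^k)$ and leafwise Sobolev spaces $H^j$. In a chart these are the spaces $L^2(\Sigma,\nu;H^j(D))$, so smooth forms are dense in them. We write $H^\infty=\bigcap_j H^j$.

If $p:Y\to X$ is a smooth surjective projective morphism, then $\mathcal L_Y=\mathcal L\times_XY$ is a lamination immersed in $Y$. It carries the harmonic current $T\circ p_*$, whose $1$-form is $p^*\tau$. We denote this current again by $T$.

### 2.3. Exact forms in $L^2$

Let $\mathcal B^p(\mathcal L)$ be the $L^2$-closure of $dd^c$ of the smooth real $(p-1,p-1)$-forms. These spaces do not depend on $\omega$. They are preserved by pullback, by fibre integration, and by multiplication with smooth closed real $(q,q)$-forms. By continuity,
$$T(b\wedge\alpha)=0\tag{2.3}$$
whenever $b\in\mathcal B^p$ and $\alpha$ is either a smooth closed $(k-p,k-p)$-form or an element of $\mathcal B^{k-p}$.

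The first lemma is the estimate of Dinh–Nguyên [DN], whose proof uses only $dd^cT=0$.

**Lemma 2.1.** *If $2p\le k$ and $b\in\mathcal B^p$, then $\|b\|\le C\|b\wedge\omega^{k-2p+1}\|$, where $C$ depends only on $k$.*

*Proof.* The quadratic form $(-1)^pb^2\wedge\omega^{k-2p}$ is positive definite on primitive real $(p,p)$-covectors. Hence, pointwise,
$$|b|^2\omega^k\le C_1(-1)^p\,b^2\wedge\omega^{k-2p}+C_2\,|b\wedge\omega^{k-2p+1}|^2\omega^k.$$
Apply $T$ and use (2.3). ∎

**Lemma 2.2.** *If $T$ is extremal and $k\ge2$, then*
$$\omega^{k-1}\wedge\mathcal B^1=\mathcal B^k=\{\phi\in L^2\text{ real of bidegree }(k,k):\ T(\phi)=0\}.$$

*Proof.* Each space is contained in the next, and the first is closed by Lemma 2.1. It suffices to show that a real function $\psi\in L^2$ is constant if $T(\psi\,dd^cu\wedge\omega^{k-1})=0$ for all smooth $u$.

On almost every plaque, $\psi h_y$ is $\omega$-harmonic. So $(\psi-c)^+h_y$ is subharmonic for each $c\in\mathbb Q$. By a partition of unity, the functional
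$$u\longmapsto T\big((\psi-c)^+dd^cu\wedge\omega^{k-1}\big)$$
is non-negative for $u\ge0$. It vanishes on constants, hence identically. Thus $(\psi-c)^+h_y$ is harmonic on almost every plaque.

By the minimum principle, on such a plaque either $\psi>c$ everywhere or $\psi\le c$ everywhere. Therefore $1_{\{\psi>c\}}T$ vanishes on $dd^c$-exact forms. By extremality, $\{\psi>c\}$ has zero or full measure for every $c$, so $\psi$ is constant. ∎

## 3. Proof of the main results

### 3.1. A Lefschetz theorem for exact forms

**Proposition 3.1.** *Let $T$ be an extremal harmonic current on an immersed lamination $\mathcal L$ of dimension $k\ge2$. Let $U$ be a vector bundle of rank $k$ on $X$, and put $\mathcal P=\mathcal L_{\mathbb P(U)}$. For every Kähler form $\eta$ on $\mathbb P(U)$, the map*
$$\eta^2\wedge\ :\ \mathcal B^{k-1}(\mathcal P)\longrightarrow\mathcal B^{k+1}(\mathcal P)$$
*is bijective.*

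*Proof.* The lamination $\mathcal P$ has dimension $2k-1$. By Lemma 2.1 the map is bounded below, so it is injective with closed range. It depends on $\eta$ continuously in operator norm, and surjectivity is an open and closed condition among operators which are bounded below. Since the Kähler forms are a convex set, it is enough to treat one $\eta$.

Let $\zeta$ be the Chern form of $\mathcal O_U(1)$ induced by a Hermitian metric on $U$. Fix a Kähler form $\omega$ on $X$, and take
$$\theta=t\omega,\qquad \eta=\zeta+\theta,\qquad t\gg0.$$
Norms are computed with $\eta$ on $\mathcal P$ and with $\theta$ on $\mathcal L$. Below, $C$ is independent of $t$, and $o(1)$ denotes a constant which tends to $0$ as $t\to\infty$.

At $x\in\mathcal L$, choose leaf coordinates and a holomorphic frame of $U$ which are orthonormal at $x$, within a compact family of choices. Dilate the coordinates by $\sqrt t$. On the product of the unit ball with $\mathbb P^{k-1}$ we then have
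$$\theta\to\omega_0,\qquad\zeta\to\sigma\qquad\text{in }C^\infty,\text{ uniformly in }x,\tag{3.1}$$
where $\omega_0$ is Euclidean and $\sigma$ is the Fubini–Study form.

Let $w=dd^c\gamma$, with $\gamma$ a smooth real $(k,k)$-form on $\mathcal P$. We shall prove that
$$\operatorname{dist}\big(w,\ \eta^2\wedge\mathcal B^{k-1}\big)\le o(1)\,\|w\|.\tag{3.2}$$
Such forms $w$ are dense in $\mathcal B^{k+1}$. So for large $t$, (3.2) shows that the range has zero orthogonal complement, which proves the proposition.

*Step 1: replacing $w$ by an almost parallel form.* Write the leafwise Hodge Laplacian as $\Delta=\nabla^*\nabla+\mathcal R$. The product $\mathbb C^k\times\mathbb P^{k-1}$ has non-negative curvature operator, so its Weitzenböck term is non-negative [GM]. By (3.1), there is a positive $\varepsilon=o(1)$ with $\mathcal R\ge-\varepsilon$. As $\tau$ comes from $\mathcal L$, we may also assume $|\tau|_\eta^2\le\varepsilon$.

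Put $s=1/(4\varepsilon)$. By (2.2), the operator $1+s\Delta$ has the bilinear form
$$B(u,v)=\langle u,v\rangle+s\langle\nabla u,\nabla v+\tau\otimes v\rangle+s\langle\mathcal Ru,v\rangle,$$
and our choice of $s$ gives
$$B(u,u)\ge\tfrac12\big(\|u\|^2+s\|\nabla u\|^2\big).$$
By the Lax–Milgram theorem on $H^1$ and interior elliptic estimates on the plaques, $1+s\Delta$ is bijective on $H^\infty$ in every degree. The leaves are Kähler, so its inverse preserves bidegrees and commutes with $\partial$ and $\bar\partial$. Hence
$$u:=(1+s\Delta)^{-1}w=dd^c(1+s\Delta)^{-1}\gamma$$
is closed, lies in $\mathcal B^{k+1}$, and satisfies
$$\|u\|\le2\|w\|,\qquad\|\nabla u\|\le s^{-1/2}\|w\|.\tag{3.3}$$

Since $u$ is closed and of pure type, the Kähler identities give $\Delta u=-dd^c\Lambda u$. In dimension $2k-1$, the pointwise Lefschetz isomorphism writes $u$ as $\eta^3$ times a $(k-2,k-2)$-form. The commutation rule for $\Lambda$ then gives $\Lambda u=\eta^2\wedge\beta$ with $\beta\in H^\infty$. Therefore
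$$w-u=s\Delta u=-s\,\eta^2\wedge dd^c\beta\ \in\ \eta^2\wedge\mathcal B^{k-1}.\tag{3.4}$$

*Step 2: descending to $\mathcal L$.* For $2\le q\le k$, put
$$v_q=\pi_*(u\wedge\zeta^{q-2})\in\mathcal B^q(\mathcal L),\qquad \Pi u=\sum_{q=2}^k\zeta^{k+1-q}\wedge v_q.$$
Then $\|v_q\|\le C\|w\|$.

In the limit (3.1), the $(k+1,k+1)$-forms which are parallel along a fibre $\mathbb P^{k-1}$ are the sums $\sum_q\sigma^{k+1-q}\wedge\alpha_q$, with $\alpha_q\in\Lambda^{q,q}(\mathbb C^k)$. The limit of $\Pi$ is a bounded projection onto them. The Poincaré inequality on $\mathbb P^{k-1}$ therefore gives
$$\|u-\Pi u\|\le C\|\nabla u\|+o(1)\|u\|$$
on each fibre, and hence after integration over $\mathcal L$. By (3.3),
$$\|u-\Pi u\|\le o(1)\|w\|.\tag{3.5}$$

*Step 3: division by $\eta^2$.* For $j\ge1$ there is a homogeneous polynomial $g_j$ in $\zeta,\theta$ such that
$$\zeta^j=\eta^2g_j+j(-\theta)^{j-1}\zeta+(1-j)(-\theta)^j.$$
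If $b\in\mathcal B^{k+1-j}(\mathcal L)$, then $\theta^j\wedge b=0$ for degree reasons. Thus
$$\zeta^j\wedge b\equiv\zeta\wedge j(-\theta)^{j-1}\wedge b\pmod{\eta^2\wedge\mathcal B^{k-1}}.\tag{3.6}$$
It follows that $\Pi u\equiv\zeta\wedge v$ for some $v\in\mathcal B^k(\mathcal L)$ with $\|v\|\le C\|w\|$.

By Lemmas 2.1 and 2.2 applied to $\theta$, we can write $v=k(-\theta)^{k-1}\wedge v_1$, with $v_1\in\mathcal B^1(\mathcal L)$ and $\|v_1\|\le C\|w\|$. Using (3.6) again with $j=k$, we obtain
$$\Pi u\equiv\zeta^k\wedge v_1 .$$
Since $\sigma^k=0$, (3.1) shows that $\sup|\zeta^k|_\eta=o(1)$. Together with (3.4) and (3.5), this proves (3.2). ∎

### 3.2. Positivity along laminations

**Proposition 3.2.** *Let $T$ be a harmonic current on an immersed lamination of dimension $k$, and let $U$ be a nef twisted bundle of rank $k$. Then $T(c_k(U))\ge0$.*

*Proof.* By passing to a limit we may assume that $U$ is ample, and then the case $k=1$ is clear. Let $k\ge2$. By the Krein–Milman theorem we may assume that $T$ is extremal.

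Let $\omega$ be a Kähler form in an ample class. The function $t\mapsto T(c_k(U\langle t\omega\rangle))$ is positive for large $t$. It thus suffices to show that $T(c_k(U))\neq0$ for every ample $U$.

Suppose that $T(c_k(U))=0$. Choose closed $(i,i)$-forms $c_i$ representing $c_i(U)$, and a Kähler form $\xi$ in the tautological class of $U$. Put
$$a=\sum_{i=0}^{k-1}(-1)^ic_i\wedge\xi^{k-1-i}.$$
The Grothendieck relation and the $dd^c$-lemma on $\mathbb P(U)$ give $a\wedge\xi=(-1)^{k-1}c_k+dd^c\gamma$ for a smooth form $\gamma$. By Lemma 2.2 we have $c_k\in\mathcal B^k(\mathcal L)$, so $a\wedge\xi\in\mathcal B^k(\mathcal P)$.

Proposition 3.1 now provides $b\in\mathcal B^{k-1}(\mathcal P)$ with $(a-b)\wedge\xi^2=0$. This says that $a-b$ is primitive. On the other hand, (2.3) gives
$$T\big((a-b)^2\wedge\xi\big)=T\big(a\wedge(a\wedge\xi)\big)=0.$$
The pointwise Hodge–Riemann relations force $a=b$, so $T(a\wedge\omega^k)=0$ by (2.3). But $\pi_*a=1$, and hence $T(a\wedge\omega^k)=T(\omega^k)>0$. This is a contradiction. ∎

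**Theorem 3.3.** *Let $E$ be an ample bundle on $X$, and let $\mathcal L$ be an immersed lamination of dimension $k=|\lambda|$. Then $T(s_\lambda(E))>0$ for every harmonic current $T$. Moreover, for every closed real $(k,k)$-form $\Phi$ representing $s_\lambda(E)$, there is a smooth real $(k-1,k-1)$-form $\beta$ on $\mathcal L$ such that $\Phi+dd^c\beta>0$ on $\mathcal L$.*

*Proof.* Let $L$ be an ample line bundle, and put $\omega=c_1(L)$. Choose $0<\epsilon<1$ such that $E_t=E\langle t\omega\rangle$ is nef for $t\ge-\epsilon$, and put $f(t)=T(s_\lambda(E_t))$. By (2.1) and Proposition 3.2 on the flag bundle, $f(t)\ge0$ for $t\ge-\epsilon$.

For strictness we pass to $X\times\mathbb P^1$, as in [RT2]. Let $Q_i$ be the universal quotients on the flag bundle of $E\boxtimes\mathcal O(1)$. The twisted bundle
$$\Big(L\oplus\bigoplus_iQ_i^{\oplus m_i}\Big)\langle t\omega\rangle$$
is nef, and its rank is the dimension of the pulled-back lamination. By (2.1), its top Chern class pushes forward to $(1+t)\,s_\lambda^{(1)}(E_t)\,\omega$ on $X$. Proposition 3.2 gives
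$$f'(t)=T\big(s_\lambda^{(1)}(E_t)\,\omega\big)\ge0\qquad(t\ge-\epsilon).$$
The polynomial $f$ has leading coefficient $s_\lambda(\mathrm{Id})\,T(\omega^k)>0$. So it is strictly increasing on $[-\epsilon,\infty)$, and $f(0)>f(-\epsilon)\ge0$.

Suppose that the affine space $\{\Phi+dd^c\beta\}$ misses the open cone of strictly positive continuous $(k,k)$-forms. The Hahn–Banach theorem then gives a non-zero positive functional $T$ which vanishes on $dd^c$-exact forms and has $T(\Phi)\le0$. This contradicts the first assertion. ∎

The inequality $\Phi+dd^c\beta>0$ is open in the leafwise $C^2$ topology. To deduce the statements of the introduction, it remains to approximate $\beta$.

*Proof of Theorem A.* Locally the plaques of $\mathcal F$ are graphs of holomorphic maps $\varphi_y$ over a fixed ball, and $(z,y)\mapsto(z,\varphi_y(z))$ is a smooth chart of $X$. Thus $K$ is an immersed lamination, and Theorem 3.3 gives a form $\beta$ on $K$.

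In each chart, $\beta$ is a leafwise $C^2$ limit of finite sums $\sum\psi_i(y)\alpha_i(z)$ with $\psi_i$ and $\alpha_i$ smooth. These sums are smooth $(k-1,k-1)$-forms on an open subset of $X$. Patching them by a partition of unity gives a form $\beta'$ on $X$ such that $\Phi+dd^c\beta'$ is the required representative. ∎

*Proof of Corollary A.* Let $\mathcal G$ be the set of pointed germs of the submanifolds $V$ in the statement, topologized as a subset of the space of infinite jets.

Completeness and the bound on the second fundamental form imply that each germ extends to a graph of uniform size and bounded slope, in a suitable holomorphic chart of $X$. By Montel's theorem, every sequence in $\mathcal G$ has a subsequence converging to a holomorphic germ. Every analytic continuation of this germ is again a limit of elements of $\mathcal G$, so it satisfies the same bounds. The maximal continuation is therefore complete, and $\mathcal G$ is compact.

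The maps $(z,\varphi)\mapsto(\text{germ of the graph of }\varphi\text{ at }z)$ are charts which make $\mathcal G$ an immersed lamination. Here $z\in D$, and $\varphi$ ranges over a uniformly bounded set of holomorphic maps on $4D$. Theorem 3.3 gives a form $\beta$ on $\mathcal G$.

In a chart, approximate $\beta$ by sums $\sum\psi_i(\varphi)\alpha_i(z)$. By the Stone–Weierstrass theorem, we may take each $\psi_i$ to be a polynomial in finitely many Taylor coefficients of $\varphi$ at $0$ and their conjugates. Expanding $\varphi$ around $z$ expresses each such coefficient as a uniform limit of polynomials in $z$ and finitely many derivatives of $\varphi$ at $z$. The convergence also holds for the derivatives in $z$.

Finally, $\mathcal G$ admits partitions of unity by smooth functions of finite jets. So $\beta$ can be replaced by a form depending smoothly on a finite jet. The constant $\delta$ exists by compactness. ∎

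### 3.3. Proof of Theorem B

We construct a positive combination of complex $k$-planes which is a cycle on a compact homogeneous real submanifold. Closed positive currents violating Hodge-theoretic inequalities were found earlier, by a tropical construction, by Babaee and Huh [BH].

Let $V=\mathbb C^r$. Write $P(A)=\operatorname{tr}(\Pi_PA^{\otimes k})$, where $\Pi_P$ is a Hermitian operator on $V^{\otimes k}$ commuting with permutations. The convex cone generated by the operators $v_1v_1^*\otimes\cdots\otimes v_kv_k^*$ is closed, and we must show that it contains $\Pi_P$. By duality, it is enough to prove that
$$\operatorname{tr}(\Pi_PW)\ge0\tag{3.7}$$
for every Hermitian operator $W$ which is strictly positive on all non-zero vectors $v_1\otimes\cdots\otimes v_k$. Fix such a $W$.

*Step 1: the bundle.* For $m>r$, consider the representation
$$R=(S^mV\oplus S^{m+1}V)\otimes(\det V)^{-1},\qquad\rho:GL(V)\to GL(R),$$
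with its natural Hermitian metric. It is faithful: an element of the kernel is a scalar $c$ with $c^{m-r}=c^{m+1-r}=1$.

Put $\mathbb C^N=R\oplus\mathbb C^k$, and let $Z$ be the variety of surjections $\mathbb C^N\to R$. Define
$$Y=Z/GL(V),\qquad E=(Z\times V)/GL(V).$$
Then $Y$ is a bundle over the Grassmannian $Z/GL(R)$, with affine fibre $GL(R)/GL(V)$. So $Y$ is smooth and quasi-projective, and the pullback of the Plücker line bundle is ample on $Y$.

The universal quotient bundle pulls back to $(S^mE\oplus S^{m+1}E)\otimes(\det E)^{-1}$. Hence $\det E$ is ample and $S^mE\otimes(\det E)^{-1}$ is globally generated. This gives a closed embedding $\mathbb P(E)\subset Y\times\mathbb P^{N-1}$ under which $\mathcal O_E(m)=\det E\boxtimes\mathcal O(1)$. Thus $E$ is ample.

*Step 2: a cycle on a compact orbit.* The group $U(N)$ acts on $Y$ through $z\mapsto zg^{-1}$. The orbit of the point $y_0$ defined by the projection onto $R$ is
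$$M=U(N)/H,\qquad H=\rho(U(V))\times U(k),$$
and $E|_M=U(N)\times_HV$. Let $\mathfrak h$ be the Lie algebra of $H$.

For $u\in R$ and $1\le a\le k$, put $X_a(u)=ue_a^*-e_au^*\in\mathfrak u(N)$. The corresponding tangent vector of $Y$ at $y_0$ is complex linear in $u$. Modulo $\mathfrak u(k)$ we have
$$[X_a(u),X_b(u')]\equiv0\quad(a\neq b),\qquad[X_a(u),X_a(iu)]\equiv2i\,uu^*.\tag{3.8}$$
The multivector
$$\bigwedge_{a=1}^kX_a(u_a)\wedge X_a(iu_a)\ \in\ \Lambda^{2k}T_{y_0}M\tag{3.9}$$
is a non-negative multiple of an oriented complex $k$-plane. It is Hermitian in each $u_a$. So it equals $\mathbf v(u_1u_1^*\otimes\cdots\otimes u_ku_k^*)$ for a linear map $\mathbf v$ defined on $\operatorname{Herm}(R)^{\otimes k}$. Put
$$\mathbf w=\mathbf v\big(\rho_*^{\otimes k}W\big).$$

Let $\alpha$ be an invariant $(2k-1)$-form on $M$. By Cartan's formula and (3.8), the value $d\alpha(\mathbf v(B_1\otimes\cdots\otimes B_k))$ is a sum of $k$ terms. In the $a$-th term, $iB_a$ is one of the arguments of $\alpha$. This term vanishes when $B_a\in\rho_*\operatorname{Herm}(V)$, because then $iB_a\in\mathfrak h$. Consequently
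$$d\alpha(\mathbf w)=0.\tag{3.10}$$

Let $\operatorname{pr}:\mathfrak u(N)\to\mathfrak u(V)$ be the orthogonal projection onto $\rho_*\mathfrak u(V)$ followed by $\rho_*^{-1}$, and extend it complex linearly. It defines an invariant connection on $E|_M$, with curvature $F(X,X')=-\operatorname{pr}[X,X']$ on the vectors above. By (3.8), $F$ vanishes on pairs with different indices, and
$$\tfrac{i}{2\pi}F\big(X_a(u),X_a(iu)\big)=\tfrac1\pi\operatorname{pr}(uu^*).$$
Since $\operatorname{pr}\circ\rho_*$ is the identity,
$$P\big(\tfrac i{2\pi}F\big)(\mathbf w)=k!\,\pi^{-k}\operatorname{tr}(\Pi_PW).\tag{3.11}$$

*Step 3: the cycle is positive for large $m$.* Let $d_l=\dim S^lV$, and let $dv$ be the invariant probability measure on the unit sphere of $V$. By Schur's lemma, $d_l\int(vv^*)^{\otimes l}dv$ is the projection onto $S^lV$.

Contract one factor of this identity in degree $l+1$ with $A$, and use $(l+1)d_{l+1}=(l+r)d_l$. We find that $A\in\mathfrak{gl}(V)$ acts on $S^lV\otimes(\det V)^{-1}$ by
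$$(l+r)\,d_l\int\Big(\langle Av,v\rangle-\frac{2\operatorname{tr}A}{l+r}\Big)\,v^l(v^l)^*\,dv .$$
Thus $\rho_*^{\otimes k}W$ is a sum of $2^k$ integrals of the operators $\bigotimes_av_a^{l_a}(v_a^{l_a})^*$, where $l_a\in\{m,m+1\}$. Up to positive constants, the densities are
$$\langle W(v_1\otimes\cdots\otimes v_k),\,v_1\otimes\cdots\otimes v_k\rangle+O(1/m).$$
They are positive for large $m$. For such $m$, the multivector $\mathbf w$ is an integral of multivectors (3.9) against a positive measure.

*Step 4: conclusion.* Let $\Omega$ be a positive form in the class $P(E)$. After averaging over $U(N)$, we may assume that $\Omega$ is invariant. On $M$ we then have $\Omega=P(\frac i{2\pi}F)+d\alpha$ with $\alpha$ invariant. By Step 3, (3.10) and (3.11),
$$0\le\Omega(\mathbf w)=k!\,\pi^{-k}\operatorname{tr}(\Pi_PW).$$
This proves (3.7), and with it the first assertion of the theorem.

For $P=s_\lambda$, Schur–Weyl duality shows that $\Pi_P$ is a positive multiple of the non-zero isotypic projection attached to the conjugate partition of $\lambda$. If $\lambda\ne(1,\dots,1)$, its image is orthogonal to $S^kV$. That image contains no non-zero vector $v_1\otimes\cdots\otimes v_k$, because the product $v_1\cdots v_k$ is non-zero in $S^kV$. So $\Pi_P$ lies outside the cone, and $s_\lambda$ fails the hypothesis.

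If $\lambda=(1,\dots,1)$, choose a Kähler form $\xi$ in $c_1(\mathcal O_E(1))$. Then $\pi_*\xi^{\,r-1+k}$ is a positive representative of $s_\lambda(E)$. ∎

For Example 1.1, let $W$ be the flip of $V\otimes V$, which is non-negative on product vectors. For $P=c_2+\gamma c_1^2$ we have $\operatorname{tr}(\Pi_PW)=\gamma r-\binom r2$, so (3.7) forces $\gamma\ge(r-1)/2$.
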